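\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Tr{\mathrm{Tr}\,}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cH{{\cal H}}
\def\HS{\mathrm{HS}}
\def\ERS{E_{RS}}

\begin{document}

\centerline{\Large\bf Replica Symmetry Breaking and Landscape Complexity}
\centerline{\Large\bf for Confining Potentials without Symmetry}

\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a particle in an $N$-dimensional isotropic Gaussian landscape, held by a strongly convex potential which need not be quadratic, spherically symmetric or a sum over coordinates. We obtain the annealed complexities of stationary points and of minima as maxima over one real parameter. Under a Lipschitz condition on the inverse Hessian of the confinement, we then prove that a single number $\Lambda$ governs both the geometry and the thermodynamics. The ground state energy is replica symmetric if and only if $\Lambda\le1$, and otherwise exceeds the replica symmetric value by an amount of order $N(\Lambda-1)^3$. The complexities of stationary points and minima of typical stiffness become positive at the same threshold, quadratically and cubically. For $\Lambda<1$ a typical sample has just one stationary point within an extensive energy range above its ground state. For a class containing all separable wells and the radial wells of Fyodorov and Williams the restriction to typical stiffness can be dropped. An example shows that in general it cannot.
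\end{abstract}

\section{Introduction and General Discussion}

A random energy landscape may be called glassy for two different reasons. The first is thermodynamic: the replica symmetric (RS) theory gives a wrong value for the ground state energy. The second is geometric: the number of stationary points, or of minima, is exponential in the dimension. A natural place to compare the two notions is the model
\begin{equation}\label{model}
\cH(x)=U(x)+V(x),\qquad x\in\R^N,
\end{equation}
where $U$ is a deterministic confinement and $V$ is a centered Gaussian field with
\begin{equation}\label{cov}
\E[V(x)-V(x')]^2=2N[f(0)-f(r(x,x'))],\qquad r(x,x')=\frac{|x-x'|^2}{2N}.
\end{equation}
This covers stationary fields with covariance $Nf(r)$ as well as long-ranged ones. We take $f$ in the Schoenberg--Yaglom class of functions admissible in every dimension,
\[
\gamma(r):=-f'(r)=\int_{[0,\infty)}e^{-rw}\,\nu(dw),
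\]
where the positive measure $\nu$ has all moments finite and is not concentrated at zero. The field is then smooth. We write $a=-f'(0)$ and $b=f''(0)$. The numbers of stationary points and of minima are denoted by $\#_s$ and $\#_m$, and the annealed complexities by $\Sigma_j=N^{-1}\ln\E\,\#_j$, $j\in\{s,m\}$.

For the parabolic well $U=\mu|x|^2/2$ the replica method predicts that replica symmetry breaks at zero temperature when $\mu<\sqrt b$ \cite{MP,FS}. Fyodorov \cite{F04} found that $\Sigma_s$ becomes positive at this same point. Fyodorov and Williams \cite{FW} then treated the radial wells $U=Nu(|x|^2/2N)$ with $u$ increasing and convex. Writing $\mu(q)=u'(q/2)$, they found that both complexities are positive precisely when
\begin{equation}\label{FWcond}
\mu(a/b)<\sqrt b ,
\end{equation}
and that (\ref{FWcond}) is the de Almeida--Thouless instability condition. They also found that $\Sigma_s$ vanishes quadratically and $\Sigma_m$ cubically at the threshold. Their derivation uses replicas and a heuristic functional integral. Bray and Dean \cite{BD} resolved the count by index.

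Later rigorous work on this model removed the rotational symmetry but kept the confinement quadratic. Ben Arous, Bourgade and McKenna \cite{BBM}, confirming predictions of \cite{FLD} for the elastic manifold, treated positive definite forms $U=\frac12x\cdot Ax$. They proved that the complexities become positive when $b$ times the second inverse spectral moment of $A$ exceeds one, with the same two exponents. Xu and Zeng \cite{XZ} studied the global minimum in the trivial phase. On the thermodynamic side, Parisi-type formulas are due to Klimovsky \cite{Kl} for particular state spaces, and to Ben Arous and Kivimae \cite{BK}, who analysed replica symmetry breaking in the elastic manifold. Anharmonic single-site potentials have been studied for a different disorder, of $p$-spin type: perturbatively in \cite{GLRSZ}, and by Chen, Lu and Sen \cite{CLS}. The latter express the total complexity as a supremum over probability measures and deduce a one-sided bound on the ground state.

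The aim of this paper is to settle the relation between the two kinds of glassiness for general convex confinement. We allow any sequence $U=U_N\in C^3(\R^N)$ with
\begin{equation}\tag{A}
A(x):=\nabla^2U(x)\ge\kappa I,\qquad \kappa>0 .
\end{equation}
We put $D(x)=A(x)^{-1}$, and for most of the results we also require
\begin{equation}\tag{L}
\|D(x)-D(x')\|_{\HS}\le L\,|x-x'| ,
\end{equation}
where $\HS$ denotes the Hilbert--Schmidt norm. The constants $\kappa,L$ do not depend on $N$. Condition (L) holds for separable wells $\sum_iu(x_i)$ with $|u'''|\le L(u'')^2$, such as the quartic one. It also holds for coupled systems $\frac12x\cdot Mx+\sum_\alpha u((Kx)_\alpha)$ with $M\ge\kappa I$, $u$ convex, and $u'''$ and $\|K\|$ bounded. After a translation and the addition of constants we may assume $U(0)=0$, $\nabla U(0)=0$ and $V(0)=0$.

The RS theory at zero temperature replaces the disorder by a uniform random force $g\sim{\cal N}(0,aI)$. Let $U^*$ be the Legendre transform of $U$. The particle then sits at $T(g)=\nabla U^*(g)$, and we define
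\begin{equation}\label{defs}
\ERS=-\E\,U^*(g),\qquad \Lambda(x)=\frac bN\Tr D(x)^2,\qquad \Lambda_N=\E\,\Lambda(T(g)).
\end{equation}
The map $T$ is $\kappa^{-1}$-Lipschitz, with Jacobian matrix $D(T(g))$. We abbreviate this matrix to $D$ inside averages over $g$. For the parabolic well $\Lambda_N=b/\mu^2$, and the complexities of \cite{F04,FW} read
\begin{equation}\label{par}
P_s(\Lambda)=\tfrac12\left(\ln\Lambda-1+\Lambda^{-1}\right),\quad
P_m(\Lambda)=\tfrac12\left(\ln\Lambda-3+4\Lambda^{-1/2}-\Lambda^{-1}\right)
\end{equation}
for $\Lambda\ge1$, with $P_j=0$ for $\Lambda<1$. As $\Lambda\downarrow1$ they behave as $(\Lambda-1)^2/4$ and $(\Lambda-1)^3/24$.

Our results are as follows. Below, $c$ and $C$ are positive constants independent of $N$, and $\theta=\kappa^2/b$.

\begin{theorem}\label{T1}
Assume (A), and let $\ell(u)=\ln(1+u)-u/(1+u)$. Then
\begin{align}
\Sigma_s&=\max_{0\le y\le b}\Big\{\frac1N\ln\E\det(I+yD^2)^{1/2}-\frac y{2b}\Big\}+o(1),\label{Ss}\\
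\Sigma_m&=\max_{0\le z\le\sqrt b}\Big\{\frac1N\ln\E\,e^{\Tr\ell(zD)}-\frac{z^2}{2b}\Big\}+o(1).\label{Sm}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Assume (A) and (L), and let $\Delta_N=(\E\min\cH-\ERS)/N$. Then
\[
c\,(\Lambda_N-1)_+^3\le\Delta_N\le C\,(\Lambda_N-1)_+^3+o(1),
\]
where $c,C$ depend only on $f,\kappa,L$. The lower bound holds for every $N$.
\end{theorem}

We say that the points of $\Omega_\epsilon=\{x:|\Lambda(x)-\Lambda_N|\le\epsilon\}$ have \emph{typical stiffness}, and write $\#_j(\Omega)$ for the counts in a set $\Omega$.

\begin{theorem}\label{T3}
Assume (A) and (L).

(a) For each fixed $\epsilon>0$ and $j\in\{s,m\}$,
\[
\theta P_j(\Lambda_N-\epsilon)-o(1)\le\frac1N\ln\E\,\#_j(\Omega_\epsilon)\le P_j(\Lambda_N+\epsilon)+o(1).
\]

(b) Let $\Lambda_N\le1-\eta$ with $\eta>0$ fixed. There is $\epsilon_0>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, the global minimum is the only stationary point with $\cH\le\min\cH+\epsilon_0N$.
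\end{theorem}

Suppose that $\Lambda_N\to\Lambda$, and take $\epsilon\to0$ after $N\to\infty$. Theorems \ref{T2} and \ref{T3} show that the following statements are equivalent:
\begin{enumerate}
\item $\Lambda>1$;
\item the RS ground state energy is wrong at order $N$;
\item stationary points of typical stiffness have positive complexity;
\item minima of typical stiffness have positive complexity.
\end{enumerate}
The quantities in the last three statements vanish at the threshold with exponents $3$, $2$ and $3$.

It remains to ask whether the count can be extended to the whole space. Call $U$ \emph{decomposable} if, in some orthonormal basis, it is a sum of functions of disjoint groups of variables, of the following kinds: quadratic forms of any dimension; arbitrary functions of one or two variables; and a bounded number of radial wells $nu(|x|^2/2n)$, $x\in\R^n$, with fixed increasing convex profiles $u$.

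\begin{theorem}\label{T4}
Assume (A).

(a) One always has $\Sigma_j\ge\theta P_j(\Lambda_N)-o(1)$.

(b) If $U$ is decomposable and $\limsup\Lambda_N\le1$, then $\Sigma_s,\Sigma_m\to0$. If moreover (L) holds and $\Lambda_N\le1-\eta$, then $\E\,\#_s=1+O(e^{-cN})$.

(c) There are potentials satisfying (A) and (L) for which $\lim\Lambda_N<1$ and $\liminf\Sigma_m>0$.
\end{theorem}

The threshold (\ref{FWcond}) and the threshold of \cite{BBM} are both special cases of $\Lambda=1$. To our knowledge, neither the complexities nor the RS criterion were known for (\ref{model}) with a general non-quadratic, non-radial $U$.

The counting is done in Section 2. Appendix A contains the random matrix estimate on which it rests. Appendices B and C prove the two halves of Theorem \ref{T2}, without replicas and independently of the counting. We use freely Gaussian concentration, the Borell--TIS inequality and the Sudakov--Fernique inequality \cite{AT}. The last of these states that, of two Gaussian processes with the same mean function, the one with larger increments has the larger expected supremum.

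\section{Stationary points and minima for a general convex confinement}

\subsection{The mean numbers of stationary points and of minima}

By (\ref{cov}),
\begin{equation}\label{gradcov}
\E\,\nabla V(x)\nabla V(x')^T=\gamma(r)I+\frac{\gamma'(r)}N(x-x')(x-x')^T,\qquad r=r(x,x').
\end{equation}
Hence $\nabla V(x)\sim{\cal N}(0,aI)$ is independent of $Y=\nabla^2V(x)$, and
\begin{equation}\label{Ycov}
\E\,Y_{ij}Y_{kl}=\frac bN(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{equation}
In law $Y=W+tI$, where $W$ is a GOE matrix with $\E W_{ij}^2=b(1+\delta_{ij})/N$ and $t\sim{\cal N}(0,b/N)$ is independent of $W$. Define
\[
Z_s(A)=\frac{\E|\det(A+Y)|}{\det A},\qquad Z_m(A)=\frac{\E[\det(A+Y);\,A+Y>0]}{\det A}.
\]
The field $\nabla\cH$ is $C^2$ with a nondegenerate one-point law. Its zeros are therefore almost surely nondegenerate and the Kac--Rice formula applies \cite[Ch.~6]{AW}. In that formula we change variables to $g=\nabla U(x)$. This is a global diffeomorphism with Jacobian $\det A(x)$, so for any Borel set $\Omega$
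\begin{equation}\label{KR}
\E\,\#_j(\Omega)=\E\big[Z_j(A(T(g)));\,T(g)\in\Omega\big].
\end{equation}
Thus a nonlinear confinement acts as a Gaussian mixture of quadratic ones.

We need $Z_j$ uniformly in $A$, with no control of outliers or of the largest eigenvalue. Write $\tau=N^{-1}\Tr$ and, with $D=A^{-1}$,
\begin{equation}\label{sigma}
\sigma_s(A)=\max_{y\ge0}\Big\{\tfrac12\tau\ln(I+yD^2)-\frac y{2b}\Big\},\quad
\sigma_m(A)=\max_{z\ge0}\Big\{\tau\,\ell(zD)-\frac{z^2}{2b}\Big\}.
\end{equation}

\begin{lemma}\label{Ldet}
Uniformly in $A\ge\kappa I$, one has $N^{-1}\ln Z_j(A)=\sigma_j(A)+o(1)$. For each $\eta>0$ there is $c>0$ such that, for large $N$, $b\tau D^2\le1-\eta$ implies $Z_s(A)\le1+e^{-cN}$.
\end{lemma}

The proof is in Appendix A. The two expressions in braces in (\ref{sigma}) vanish at the origin, and their derivatives are
\begin{equation}\label{der}
\frac1{2b}\Big[b\,\tau\frac{D^2}{I+yD^2}-1\Big],\qquad
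\frac zb\Big[b\,\tau\frac{D^2}{(I+zD)^2}-1\Big].
\end{equation}
The maxima are therefore attained at $y\le b$ and $z\le\sqrt b$. On these ranges the derivatives are bounded uniformly in $A$ and $N$.

By (\ref{KR}) and Lemma \ref{Ldet}, $\E\,\#_j=e^{o(N)}\E\,e^{N\sigma_j}$. Restricting $y$ or $z$ to a grid of $N$ equally spaced points changes $N\sigma_j$ by $O(1)$. A maximum of $N$ positive terms is within a factor $N$ of their sum. So the maximum and the average over $g$ can be interchanged at the cost of a factor $O(N)$, which proves Theorem \ref{T1}.

\subsection{Comparison with the parabolic well}

Let $\Lambda=b\tau D^2$. Replace $D$ by a scalar $d$ in the \emph{denominators} of (\ref{der}), integrate, and maximize. The result is $\Lambda P_j(\Lambda)/(bd^2)$. The choice $d=1/\kappa$ can only decrease (\ref{der}). The choice $d=\sqrt{\Lambda/b}$ can only increase it, by Jensen's inequality, because $v/(1+yv)$ and $v/(1+z\sqrt v)^2$ are concave in $v\ge0$. Since $P_j(\Lambda)=0$ for $\Lambda\le1$, we obtain
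\begin{equation}\label{sand}
\theta P_j(\Lambda)\le\sigma_j(A)\le P_j(\Lambda).
\end{equation}

Under (L), the Cauchy--Schwarz inequality gives
\begin{equation}\label{LipL}
|\Lambda(x)-\Lambda(x')|\le\frac{2bL}{\kappa\sqrt N}\,|x-x'| .
\end{equation}
As $T$ is Lipschitz, Gaussian concentration yields
\begin{equation}\label{conc}
\P(T(g)\notin\Omega_\epsilon)\le2e^{-c\epsilon^2N}.
\end{equation}
Inserting (\ref{sand}) and (\ref{conc}) in (\ref{KR}) proves Theorem \ref{T3}(a).

For Theorem \ref{T4}(a), apply $\ln\E e^X\ge\E X$ in (\ref{Ss}) and (\ref{Sm}). This gives lower bounds of the form (\ref{sigma}) with $\E\tau$ in place of $\tau$. The first inequality in (\ref{sand}) applies to them unchanged, now with $\Lambda=\Lambda_N$.

\subsection{The bottom of the landscape below the threshold}

Since $f(0)-f(r)\le ar$, the increments of $V$ are dominated by those of $-g\cdot x$. For any set $S$, the Sudakov--Fernique inequality and strong convexity give
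\begin{equation}\label{SF}
\E\inf_S\cH\ge\E\inf_S\,[U(x)-g\cdot x]\ge\ERS+\frac\kappa2\,\E\,\mathrm{dist}(T(g),S)^2 .
\end{equation}
In particular $\Delta_N\ge0$.

We next confine the problem to a ball. On the shell $\varrho/2\le|x|/\sqrt N\le\varrho$ we have $U\ge\kappa\varrho^2N/8$, $\E\sup(-V)\le\sqrt a\varrho N$ and $\mathrm{Var}\,V\le a\varrho^2N$. Apply the Borell--TIS inequality on dyadic shells and sum. This shows that $\cH\to\infty$ at infinity almost surely, so the minimum is attained. It also gives a constant $\varrho_0$ such that, for the ball ${\cal B}=\{|x|\le\varrho_0\sqrt N\}$,
\[
\P\big(\inf_{{\cal B}^c}\cH\le N\big)\le e^{-cN},\qquad \E\sup_{{\cal B}^c}(-\cH)_+=o(1).
\]
As $\cH(0)=0$, it follows that $\E\min_{\cal B}\cH=\E\min\cH+o(1)$. For any $S\subset{\cal B}$, the infimum of $\cH$ over $S$ deviates from its mean by more than $\epsilon N$ with probability at most $2e^{-c\epsilon^2N}$. Hence Theorem \ref{T2} describes typical samples as well as the average.

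Now let $\Lambda_N\le1-\eta$, and put $\Omega=\Omega_{\eta/2}$ and $S={\cal B}\setminus\Omega$. With probability tending to one $T(g)\in\Omega_{\eta/4}$, and then $\mathrm{dist}(T(g),S)\ge c\eta\sqrt N$ by (\ref{LipL}). By (\ref{SF}), $\E\inf_S\cH\ge\ERS+3\epsilon_0N$ for some $\epsilon_0\in(0,1/2)$. On the other hand, $\E\min\cH=\ERS+o(N)$ by Theorem \ref{T2}. Recalling that $\ERS\le0$, we see that outside an event of probability $e^{-cN}$,
\[
\min\cH\le\ERS+\epsilon_0N,\qquad \cH>\ERS+2\epsilon_0N\quad\mbox{on }\Omega^c .
\]
All points with $\cH\le\min\cH+\epsilon_0N$ then lie in $\Omega$, and in particular $\#_s(\Omega)\ge1$. By (\ref{KR}) and Lemma \ref{Ldet}, $\E\,\#_s(\Omega)\le1+e^{-cN}$. Therefore
\[
\P(\#_s(\Omega)\ge2)\le\E\,\#_s(\Omega)-\P(\#_s(\Omega)\ge1)\le2e^{-cN},
\]
which proves Theorem \ref{T3}(b).

\subsection{Counting in the whole space for decomposable potentials}

We claim that for decomposable $U$, uniformly in $0\le y\le b$,
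\begin{equation}\label{star}
\ln\E\det(I+yD^2)^{1/2}\le\frac y2\,\E\Tr D^2+o(N).
\end{equation}
Different groups of variables feel independent forces, so both sides are additive and each kind of term can be checked separately. For a quadratic form $D$ is constant and the claim is clear. For one or two variables, the inequality of arithmetic and geometric means gives $\det(I+yD^2)^{1/2}\le1+\frac y2\Tr D^2$, and the claim follows.

For a radial well in dimension $n\to\infty$, put $q=|x|^2/n$ and $w=|g|^2/(an)$, so that $q\mu(q)^2=aw$. The matrix $D$ has $n-1$ eigenvalues equal to $d(w)=1/\mu(q)$, and the remaining one is no larger. Thus $n^{-1}\E\Tr D^2\to d(1)^2$. The function $d(w)$ is nonincreasing while $wd(w)^2=q/a$ is increasing, so $d(w)^2\le d(1)^2/\min(w,1)$. The variable $w$ has large deviation rate $\frac12(w-1-\ln w)$. By Varadhan's lemma, the left side of (\ref{star}) divided by $n$ is asymptotically at most
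\[
\sup_{w>0}\tfrac12\big[\ln(1+yd(w)^2)+\ln w+1-w\big].
\]
For $w\ge1$ the expression is at most $yd(1)^2/2$. For $w\le1$ it is at most $\frac12[\ln(w+yd(1)^2)+1-w]\le yd(1)^2/2$. Uniformity in $y$ follows from the bound on (\ref{der}). This proves (\ref{star}).

For a single radial well $\Lambda_N\to b/\mu(q_1)^2$, where $q_1\mu(q_1)^2=a$. This limit exceeds one if and only if $q_1>a/b$. Since $q\mu(q)^2$ is increasing, that is exactly condition (\ref{FWcond}).

By (\ref{Ss}) and (\ref{star}), $0\le\Sigma_m\le\Sigma_s\le\frac12(\Lambda_N-1)_++o(1)$, which is the first part of Theorem \ref{T4}(b). For the second part, $\Omega=\Omega_{\eta/2}$ contributes at most $1+e^{-cN}$ to $\E\,\#_s$. The complement contributes at most
\[
e^{o(N)}\max_{0\le y\le b}e^{-Ny/2b}\,\E\big[\det(I+yD^2)^{1/2};\,T(g)\notin\Omega\big].
\]
For $y\ge y_0$ this is at most $e^{-Ny_0\eta/2b+o(N)}$ by (\ref{star}). For $y\le y_0$ it is at most $e^{Ny_0/2\kappa^2-c\eta^2N+o(N)}$ by (\ref{conc}). Both bounds are exponentially small for a small fixed $y_0>0$. Since $\#_s\ge1$, the proof is complete. In particular such a landscape has exactly one stationary point with probability $1-O(e^{-cN})$.

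The formulas are explicit for a separable well $U=\sum_iu(x_i)$. Let $d=1/u''(x)$, where $u'(x)\sim{\cal N}(0,a)$, and put $m_k=\E d^k$. Then $\Lambda=bm_2$, and as $N\to\infty$
\[
\Sigma_s\to\max_{y\ge0}\Big\{\ln\E\sqrt{1+yd^2}-\frac y{2b}\Big\},\qquad
\Sigma_m\to\max_{z\ge0}\Big\{\ln\E\,e^{\ell(zd)}-\frac{z^2}{2b}\Big\}.
\]
For $v>0$ both $\sqrt{1+v^2}$ and $e^{\ell(v)}$ are strictly less than $1+v^2/2$. At $\Lambda=1$ the origin is therefore the only maximizer. As $\Lambda\downarrow1$ with $u$ and $a$ fixed, the maximizers tend to zero and we may expand. The two expressions become
\[
\frac{\Lambda-1}{2b}\,y-\frac{m_4+m_2^2}8\,y^2+O(y^3),\qquad
\frac{\Lambda-1}{2b}\,z^2-\frac{2m_3}3\,z^3+O(z^4),
\]
so the limiting complexities behave as
\begin{equation}\label{ampl}
\Sigma_s\sim\frac{m_2^2}{2(m_4+m_2^2)}(\Lambda-1)^2,\qquad
\Sigma_m\sim\frac{m_2^3}{24\,m_3^2}(\Lambda-1)^3 .
\end{equation}
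For constant $d$ these agree with (\ref{par}).

\subsection{On anomalous complexity for wells that soften at large distance}

To prove Theorem \ref{T4}(c), take a smooth nondecreasing function $d(w)$, equal to $d_1>0$ for $w\le2$ and to $d_2>d_1$ for $w\ge3$. Define $U$ through $\nabla U^*(g)=d(w)g$, with $w=|g|^2/(aN)$. Then
\[
\nabla^2U^*(g)=d(w)I+\frac{2d'(w)}{aN}\,gg^T .
\]
This matrix is bounded above and below, and is Lipschitz in the Hilbert--Schmidt norm, uniformly in $N$. So (A) and (L) hold, and $\Lambda_N\to bd_1^2$, which we choose less than one.

The event $w\ge3$ has probability $e^{-N(1-\frac12\ln3)+o(N)}$, and on it $D=d_2I$. By (\ref{KR}) and Lemma \ref{Ldet},
\[
\liminf\Sigma_m\ge P_m(bd_2^2)-1+\tfrac12\ln3 ,
\]
which is positive for large $d_2$. The ground state is nevertheless replica symmetric. By Theorem \ref{T3}(b), in a typical sample every other minimum lies at least $\epsilon_0N$ above it. Convexity of $U$ alone thus does not make the two unrestricted thresholds coincide, even for radial wells.

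\section{Conclusions and open questions}

For any confinement satisfying (A) and (L), zero-temperature replica symmetry fails exactly when $\Lambda_N$ exceeds one. At the same point the stationary points and minima of typical stiffness acquire positive complexity. The critical exponents do not depend on the shape of the well, although the amplitudes do, as (\ref{ampl}) shows. The coincidence observed in \cite{FW} therefore needs no symmetry. It can fail only through stationary points of atypical stiffness, and for decomposable potentials these do not shift the threshold.

Our statements about the ground state, and about uniqueness for $\Lambda<1$, hold for typical samples. The complexities for $\Lambda>1$ are annealed, and we do not prove that a typical sample has exponentially many minima there. A recent replica calculation \cite{LLR} finds that the quenched total complexity of a gradient system vanishes cubically, so the annealed exponent $2$ should not be expected to be typical. Finding the quenched complexities for general $U$ is the main problem left open here. Others are the extension to positive temperature and to non-convex wells.

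\appendix
\vskip 1cm
{\noindent\large\bf APPENDICES}

\section{Determinants of the shifted Hessian}

We prove Lemma \ref{Ldet}. For a convergent bounded sequence of matrices without outliers, the exponential rates were determined in another form in \cite{BBM}. The reduction to a one-dimensional problem in $t$ follows that paper.

\emph{An exact lower bound.} We use the identity $\E\det(M+Y)=\det M$ \cite[Appendix A]{FW}. It is polynomial in $M$, so it also holds for complex symmetric $M$. Put $b'=b(N+2)/N$. By (\ref{Ycov}), $\mathrm{Cov}(Y_{ij},\Tr Y)=b'\delta_{ij}$ and $\mathrm{Var}\,\Tr Y=Nb'$. A Gaussian shift gives, for real $\vartheta$,
\[
\E\big[e^{i\vartheta\Tr Y}\det(A+Y)\big]=e^{-Nb'\vartheta^2/2}\det(A+i\vartheta b'I).
\]
Taking moduli with $y=(\vartheta b')^2$, and using $b'\ge b$, we get $Z_s(A)\ge e^{N\sigma_s(A)}$ for every $N$.

\emph{Limiting objects.} By compactness it is enough to prove the remaining claims along sequences for which the spectral measure of $D$ converges to a law $\pi$ on $[0,1/\kappa]$. Let $\sigma_j$ denote the limits of (\ref{sigma}). Set
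\[
G(\omega)=\int\frac{v\,\pi(dv)}{1+\omega v},\quad J(\omega)=\omega+bG(\omega),\quad
S(z)=\int\ell(zv)\,\pi(dv)-\frac{z^2}{2b}.
\]
Then $S'(z)=-zJ'(z)/b$ and $J'(0)=1-\lim b\tau D^2$. Let $z_0$ be the positive zero of $J'$ if $J'(0)<0$, and let $z_0=0$ otherwise. We have $J'(z)>0$ for $z>z_0$, and $\sigma_m=S(z_0)$.

For $\mathrm{Im}\,\zeta>0$, the equation $J(\omega)=\zeta$ has a unique solution $\omega(\zeta)$ in the upper half-plane \cite{Pa,Bi}. It is analytic, with $\mathrm{Im}\,\omega\ge\mathrm{Im}\,\zeta$. We claim that
\begin{align}
&\E\,\tau(A+W+\zeta)^{-1}\to G(\omega),\label{Past}\\
&\psi_N(\zeta):=\frac1N\E\ln|\det(I+D(W+\zeta))|\nonumber\\
&\hskip 3cm\to\psi(\zeta):=\mathrm{Re}\Big[\int\ln(1+\omega v)\,\pi(dv)+\frac b2G(\omega)^2\Big].\label{logpot}
\end{align}
For bounded $A$, (\ref{Past}) is Pastur's theorem \cite{Pa}. Formula (\ref{logpot}) follows from it, since the bracket has $\zeta$-derivative $G(\omega)$ and the correct behaviour at infinity.

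For general $A$, put $Q=W+\zeta$ and note that $(I+DQ)^{-1}=I-(A+Q)^{-1}Q$ has norm at most $1+\|Q\|/\mathrm{Im}\,\zeta$. Differentiating in $D$ shows that the left sides of (\ref{Past}) and (\ref{logpot}) change by $O(\epsilon)$, uniformly in $N$, when $D$ is replaced by $D+\epsilon I$. The right sides are continuous as $\epsilon\to0$, by uniqueness of $\omega$. So both formulas hold in general. In particular the mean spectral measure of $A+W$ converges vaguely to a measure $\chi$ with $\int\chi(d\lambda)/(\lambda+\zeta)=G(\omega(\zeta))$.

\emph{The upper bound for $Z_s$.} For Lipschitz $\phi$, the statistic $\Tr\phi(A+W)$ is a $\sqrt{2b}\,\|\phi'\|_\infty$-Lipschitz function of independent standard Gaussians. Using $\ln|\lambda|\le\ln|\lambda+i\xi|$ with $0<\xi<1$, we get for $k=1,2$
\begin{equation}\label{mom}
\E_W\big(|\det(A+W+t)|/\det A\big)^k\le\exp\{kN\psi_N(t+i\xi)+C/\xi^2\}.
\end{equation}
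The functions $\psi_N(t+i\xi)$ are equi-Lipschitz in $t$ and at most $\ln(C+C|t|)$. By Laplace's method, any interval of values of $t$ contributes to $Z_s$ with exponential rate at most the supremum over that interval of
\[
\Theta_\xi(t)=\psi(t+i\xi)-t^2/2b .
\]
Write $\omega=\omega(t+i\xi)$. From $bG(\omega)=t+i\xi-\omega$ we obtain $\Theta_\xi'=-\mathrm{Re}\,\omega/b$. The imaginary part of the same equation gives
\[
|bG'(\omega)|\le b\int\frac{v^2\,\pi(dv)}{|1+\omega v|^2}=1-\frac\xi{\mathrm{Im}\,\omega}<1 .
\]
Hence $\mathrm{Re}\,\omega'=\mathrm{Re}\,(1+bG')^{-1}>1/2$, and
\begin{equation}\label{concave}
\Theta_\xi''<-1/2b .
\end{equation}
At the maximum of $\Theta_\xi$ we have $\omega=iw$ with $w>0$, and the preceding display gives $w\le\sqrt b+\xi$. The maximal value is
\[
\frac12\int\ln(1+w^2v^2)\,\pi(dv)-\frac{(w-\xi)^2}{2b}\le\sigma_s+C\xi .
\]
Letting $\xi\to0$ proves the claim for $Z_s$.

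\emph{A spectral gap.} Fix $z\ge0$ with $J'(z)>0$. By the inverse function theorem $\omega(J(z)+i\xi)\to z$ as $\xi\to0$. Consequently
\begin{equation}\label{real}
\Theta_\xi(J(z))\to S(z),\qquad\Theta_\xi'(J(z))\to-z/b .
\end{equation}
On the unit sphere, the increments of $e\cdot We$ are dominated by those of $2\sqrt{b/N}\,n\cdot e$, where $n$ is a standard Gaussian vector. For $z'>-\kappa$, the Sudakov--Fernique inequality gives
\[
-\E\lambda_{\min}(A+W)-z'\le\E\max_{e\in\R^N}\big[2\sqrt{b/N}\,n\cdot e-e\cdot(A+z')e\big]=b\tau(A+z')^{-1}.
\]
Thus $\E\lambda_{\min}(A+W)\ge-J(z')-o(1)$. Take $z'$ slightly less than $z$, so that $J(z')<J(z)$. By concentration of $\lambda_{\min}$, there are $\epsilon_1,c_1>0$ such that for large $N$
\begin{equation}\label{gap}
\P_W(A+W+t\ge\epsilon_1I)\ge1-e^{-c_1N}\qquad\mbox{for all }t\ge J(z)-\epsilon_1 .
\end{equation}

\emph{The lower bound for $Z_m$.} Take $z>z_0$ and restrict $t$ to $[J(z),J(z)+1/N]$. For $\lambda\ge\epsilon_1$ we have $\ln\lambda\ge\ln|\lambda+i\xi|-\xi^2/2\epsilon_1^2$. By (\ref{gap}) and concentration of the regularized determinant, the exponential rate of $Z_m$ is at least $\Theta_\xi(J(z))-\xi^2/2\epsilon_1^2$. Letting $\xi\to0$ and then $z\downarrow z_0$ gives $S(z_0)=\sigma_m$.

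\emph{The upper bound for $Z_m$.} If $z_0=0$ then $\sigma_m=\sigma_s=0$, and $Z_m\le Z_s$ suffices. Let $z_0>0$, and put $t_0=J(z_0)=\min_{z>0}J(z)$.

For every $t_1<t_0$ the measure $\chi$ charges $(-\infty,-t_1)$. Otherwise $\omega(\zeta)=\zeta-b\int\chi(d\lambda)/(\lambda+\zeta)$ would be real and analytic on $(t_1,\infty)$, would tend to $+\infty$, and would satisfy $J(\omega(\zeta))=\zeta$ wherever $\omega(\zeta)>0$. It could not be positive for $\zeta<t_0$, so $\omega(\zeta_1)=z_0$ for some $\zeta_1$. Differentiation would give $J'(z_0)\omega'(\zeta_1)=1$, contradicting $J'(z_0)=0$.

Apply concentration to a Lipschitz test function supported in $(-\infty,-t_1)$. It shows that $\P_W(A+W+t>0)\le e^{-cN^2}$ for all $t\le t_1$. By (\ref{mom}) and the Cauchy--Schwarz inequality, these $t$ are negligible. For $t\ge t_1$ and $z>z_0$, concavity gives $\Theta_\xi(t)\le\Theta_\xi(J(z))+\Theta_\xi'(J(z))(t-J(z))$. Use (\ref{real}), and let $\xi\to0$, $z\downarrow z_0$ and $t_1\uparrow t_0$ in this order. The resulting bound is $S(z_0)$.

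\emph{The subcritical estimate.} Suppose $J'(0)\ge\eta$. Since $\E\det(A+Y)=\det A$,
\[
Z_s-1\le2\,\E\big[|\det(A+Y)|;\,A+Y\not>0\big]/\det A .
\]
Apply (\ref{real}) and (\ref{gap}) with $z=0$, and recall that $S(0)=0$. By (\ref{concave}), the range $|t-J(0)|\ge\epsilon_1$ contributes with rate at most $-\epsilon_1^2/4b+o_\xi(1)$, where $o_\xi(1)\to0$ as $\xi\to0$. By (\ref{mom}), (\ref{gap}) and the Cauchy--Schwarz inequality, the remaining range contributes with rate at most $-c_1/2+o_\xi(1)$. The rate is thus strictly negative along every convergent sequence. Compactness gives a uniform $c$, and Lemma \ref{Ldet} is proved.

\section{Failure of the replica symmetric energy for $\Lambda>1$}

Let $B_s$, $0\le s\le a$, be a standard Brownian motion in $\R^N$ with filtration ${\cal F}_s$, and identify $g$ with $B_a$. For a random vector $X$ define
\[
\rho_X(s)=\frac1N\E\big|X-\E[X|{\cal F}_s]\big|^2,\qquad R(s)=\sup\{r\ge0:\gamma(r)\ge s\}.
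\]
Thus $R$ is the inverse of $\gamma$, possibly infinite for small $s$. Both halves of Theorem \ref{T2} come from comparing $\rho_X$ with $R$. Throughout we write $p=a-s$ and $\delta=\Lambda_N-1$.

We have $R(a)=0$ and $R'(a)=-1/b$. The Cauchy--Schwarz inequality gives $\gamma\gamma''\ge(\gamma')^2$, so $R''=\gamma''/|\gamma'|^3\ge1/ab$ where $R$ is finite. Therefore
\begin{equation}\label{Rb}
R(s)\ge\frac pb+\frac{p^2}{2ab}\quad\mbox{for all }s,\qquad R(s)\le\frac pb+Cp^2\quad\mbox{for small }p .
\end{equation}
For $T=T(B_a)$, the martingale $\E[T|{\cal F}_s]$ has differential $\E[D|{\cal F}_s]\,dB_s$. Hence $N\rho_T(s)=\int_s^a\E\|\E[D|{\cal F}_u]\|^2_{\HS}\,du$. Resampling the path after time $u$ and using (L) gives $\E\|D-\E[D|{\cal F}_u]\|_{\HS}^2\le(L/\kappa)^2N(a-u)$. It follows that
\begin{equation}\label{rhob}
\frac{\Lambda_N}b\,p-\frac{L^2}{2\kappa^2}\,p^2\le\rho_T(s)\le\frac{\Lambda_N}b\,p .
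\end{equation}

\begin{lemma}\label{Llow}
Assume (A), and let $R(s)<\infty$. Put $I_1=\int_s^a(\rho_T-R)\,du$ and $I_2=\int_s^a\sqrt{\rho_T}\,du$. If $I_1>0$, then $\Delta_N\ge\kappa I_1^2/(8I_2^2)$.
\end{lemma}

\begin{proof}
We use Guerra's interpolation \cite{Gu} with one step of symmetry breaking, as Toninelli \cite{To} did for the Sherrington--Kirkpatrick model. We then evaluate the bound by stochastic control, in the manner of \cite{AC}.

Fix a finite set $S\subset\R^N$ and numbers $\beta>m>0$. Take $g_0=B_s$ and $g_1=B_a-B_s$, independent of $V$. For $0\le t\le1$ put
\[
F_t=\frac1\beta\ln\sum_{x\in S}\exp\beta\Big[-U(x)-\sqrt t\,V(x)+\sqrt{1-t}\,(g_0+g_1)\cdot x-(1-t)\frac{mp}2|x|^2\Big],
\]
and $\varphi(t)=m^{-1}\E\ln\E_1e^{mF_t}$, where $\E_1$ averages over $g_1$ only.

Draw $g_1$ with weight proportional to $e^{mF_t}$, and then draw points from the corresponding Gibbs measure on $S$. Let $\langle\cdot\rangle_1$ denote the average over two points $x,x'$ drawn with the same $g_1$. Let $\langle\cdot\rangle_0$ denote the average with independent draws of $g_1$. Write $r=r(x,x')$ and $h(r)=f(0)-f(r)$. Gaussian integration by parts gives the following contributions to $\varphi'$, before the outer average:
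\[
\begin{array}{ll}
\mbox{from }V:&\frac N2\big[(\beta-m)\langle h(r)\rangle_1+m\langle h(r)\rangle_0\big],\\[2pt]
\mbox{from }g_0:&-\frac{Ns}2\big[(\beta-m)\langle r\rangle_1+m\langle r\rangle_0\big],\\[2pt]
\mbox{from }g_1:&-\frac p2\big[N(\beta-m)\langle r\rangle_1+m\langle|x|^2\rangle_1\big].
\end{array}
\]
The term containing $|x|^2$ cancels against the derivative of the quadratic term in $F_t$. Since $h(r)\le ar$ and $\max_r[h(r)-sr]=\int_s^aR\,du$,
\[
\varphi'=\frac N2\E\big[(\beta-m)\langle h(r)-ar\rangle_1+m\langle h(r)-sr\rangle_0\big]\le\frac{Nm}2\int_s^aR\,du .
\]
Now define
\[
\Phi(y)=\max_{x\in S}\Big[y\cdot x-U(x)-\frac{mp}2|x|^2\Big],\qquad
\Psi(u,y)=\frac1m\ln\E\,e^{m\Phi(y+B_a-B_u)} .
\]
Integrating in $t$ and letting $\beta\to\infty$, we obtain
\begin{equation}\label{Guerra}
-\E\min_S\cH\le\E\Psi(s,B_s)+\frac{Nm}2\int_s^aR\,du .
\end{equation}

The function $\Psi$ solves $\partial_u\Psi+\frac12\Delta\Psi+\frac m2|\nabla\Psi|^2=0$ and has bounded gradient. Let $y_s=B_s$ and $dy_u=mw_u\,du+dB_u$, with $w_u=\nabla\Psi(u,y_u)$. It\^o's formula gives $\E\Psi(s,B_s)=\E[\Phi(y_a)-\frac m2\int_s^a|w_u|^2du]$. Let $X$ be the maximizing point in $\Phi(y_a)$. Completing the square,
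\[
\E\Psi(s,B_s)=\E\Big[B_a\cdot X-U(X)-\frac m2\int_s^a|X-w_u|^2du\Big].
\]
Put $\varepsilon^2=\E|X-T|^2/N$. By strong convexity, $\E[B_a\cdot X-U(X)]\le-\ERS-\kappa N\varepsilon^2/2$. As $w_u$ is ${\cal F}_u$-measurable, the triangle inequality gives $\E|X-w_u|^2\ge N(\rho_T(u)-2\varepsilon\sqrt{\rho_T(u)})$. Substituting in (\ref{Guerra}),
\[
\frac{\E\min_S\cH-\ERS}N\ge\frac{\kappa\varepsilon^2}2-m\varepsilon I_2+\frac{mI_1}2\ge\frac{mI_1}2-\frac{m^2I_2^2}{2\kappa}.
\]
Choose $m=\kappa I_1/(2I_2^2)$ and let $S$ increase to a dense subset of $\R^N$.
\end{proof}

For $\delta\le0$ the lower bound of Theorem \ref{T2} is (\ref{SF}). For $\delta>0$, note that $\Lambda_N\le b/\kappa^2$, and take $p=c_0\delta$ with $c_0=c_0(f,\kappa,L)$ small. Then (\ref{Rb}) and (\ref{rhob}) give
\[
I_1\ge\frac{\delta p^2}{2b}-Cp^3\ge\frac{\delta p^2}{4b},\qquad I_2^2\le\frac{p^3}{2\kappa^2}.
\]
Lemma \ref{Llow} yields $\Delta_N\ge\kappa^3c_0\delta^3/(64b^2)$, as required.

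\section{Construction of low-energy configurations}

\begin{lemma}\label{Lup}
Assume (A). Let $X=F(B_{s_*},B_a)$ with $0\le s_*\le a$, where $F(0,0)=0$ and the Lipschitz constant of $F$ is bounded in $N$. If $\rho_X\le R$ on $[0,a]$, then
\[
\E\min\cH\le\E[U(X)-B_a\cdot X]+o(N).
\]
\end{lemma}

\begin{proof}
We build the Brownian path out of finitely many gradients of $V$. The conditioning argument goes back to Bolthausen \cite{Bo}, and was used for isotropic fields in \cite{Be}. Encoding an optimization algorithm by a Brownian functional with a variance constraint is an idea from \cite{AMS}. Here $X$ need not act coordinate by coordinate.

\emph{Step 1: a finite grid.} Fix $\epsilon>0$ and replace $X$ by $(1-\epsilon)X+\epsilon\E X$. By convexity this does not increase $\E U(X)$, and it changes $\E B_a\cdot X$ by $O(\epsilon N)$. Now $\rho_X\le(1-\epsilon)^2\min(R,C)$. Since $\gamma$ is strictly decreasing, there is $\eta>0$, independent of $N$, with $\gamma(\rho_X(s))\ge s+\eta$ on $[0,a-\epsilon]$.

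Starting from $s_0=0$, define
\[
\gamma_j=\gamma(\rho_X(s_{j-1})),\qquad\alpha_j=\frac{\gamma_j-s_{j-1}}{\sqrt{a-s_{j-1}}},\qquad s_j=s_{j-1}+\alpha_j^2\le a .
\]
Stop at the first $k$ with $s_k\ge a-\epsilon$. As $\alpha_j^2\ge\eta^2/a$, the number $k$ is bounded in $N$.

Let $\bar\Gamma$ be the $(k+1)\times(k+1)$ matrix with $a$ on the diagonal and off-diagonal entries $\bar\Gamma_{il}=\gamma_{\min(i,l)}$. Direct multiplication shows that column $j\le k$ of its lower triangular Cholesky factor has diagonal entry $\sqrt{a-s_{j-1}}\ge\sqrt\epsilon$, with all entries below it equal to $\alpha_j$.

\emph{Step 2: the queries.} Suppose that $B$ has been constructed on $[0,s_{j-1}]$. Extend it temporarily to $[0,a]$ by fresh Brownian noise, and let $x_j$ be the value of $X$ on this path. For $j\le k$, reveal $\nabla V(x_j)$. Each query point is determined by earlier data and independent noise. So, by induction, the conditional law of $V$ is the Gaussian law it would have if the points had been fixed in advance.

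Let $\Gamma_{il}=\gamma(r(x_i,x_l))$, with Cholesky factor $\Xi$. Let $\Pi_j$ be the projection onto the orthogonal complement of $x_1,\dots,x_j$. For fixed points, (\ref{gradcov}) shows that the vectors $\Pi_j\nabla V(x_i)$, $i\le j$, have covariances $\Gamma_{il}\Pi_j$ and are independent of all the $(I-\Pi_j)\nabla V(x_i)$. Given the past, $\Pi_j\nabla V(x_j)$ minus its conditional mean is therefore ${\cal N}(0,\Xi_{jj}^2\Pi_j)$.

Divide this vector by $\Xi_{jj}$ and complete it by fresh Gaussians in the span of $x_1,\dots,x_j$. The result is a standard Gaussian vector $\xi_j$, independent of the past. If $\Xi_{jj}=0$, take $\xi_j$ entirely fresh and set column $j$ of $\Xi$ to zero. Put $B_{s_j}-B_{s_{j-1}}=-\alpha_j\xi_j$, and fill in the path with an independent Brownian bridge.

We keep the extension used for $x_{k+1}$ as the last part of $B$. Then $B$ is a Brownian motion and $x:=x_{k+1}$ equals $X$.

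For $i<l$, the paths defining $x_i$ and $x_l$ agree up to time $s_{i-1}$ and have independent increments afterwards. Hence $\E\,r(x_i,x_l)=\rho_X(s_{i-1})$. Since $F$ is Lipschitz, $r(x_i,x_l)$ concentrates around this value, and $\Gamma-\bar\Gamma\to0$ in probability. The first $k$ diagonal entries of the factor of $\bar\Gamma$ are bounded below, so $\Xi_{k+1,j}-\alpha_j\to0$ in probability. Moreover $|\Xi_{k+1,j}|\le\sqrt a$ always.

\emph{Step 3: the energy.} For a fixed point $x'$, the conditional mean of $V(x')$ given the data is the sum over $j\le k$ of its regressions on the new information in $\nabla V(x_j)$. By (\ref{cov}),
\[
\mathrm{Cov}\big(V(x'),\Pi_j\nabla V(x_i)\big)=\gamma(r(x',x_i))\,\Pi_jx',\qquad i\le j .
\]
At $x'=x$, the part of the new information in the range of $\Pi_j$ therefore contributes $\Xi_{k+1,j}\,\xi_j\cdot\Pi_jx$. The other part consists of at most $j$ standard Gaussians. Their coefficient vector has squared norm at most $\mathrm{Var}\,V(x')\le a|x'|^2$, so they contribute $O(\sqrt N)$ in $L^1$. Replacing $\Pi_jx$ by $x$ costs another $O(\sqrt N)$, since $\E|(I-\Pi_j)\xi_j|^2\le j$ and $\E|x|^2\le CN$.

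The point $x$ is determined by the data and independent noise. Hence
\[
\E V(x)=\sum_{j=1}^k\alpha_j\,\E\,\xi_j\cdot x+o(N)=-\E B_{s_k}\cdot X+o(N).
\]
Finally $|\E(B_a-B_{s_k})\cdot X|\le C\sqrt\epsilon\,N$. Use $\min\cH\le\cH(x)$, and let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

We can now prove the upper bound of Theorem \ref{T2}. If $\delta\le0$, then $\rho_T\le R$ by (\ref{Rb}) and (\ref{rhob}). Lemma \ref{Lup} with $X=T$ gives $\Delta_N\le o(1)$.

If $0<\delta\le\delta_0$ with $\delta_0$ a small constant, we damp the last part of the force. Put
\[
s_*=a(1-4\delta),\qquad\tilde g=B_{s_*}+(1-\delta)(B_a-B_{s_*}),\qquad X=T(\tilde g).
\]
Then $\E|g-\tilde g|^2=4a\delta^3N$. By (\ref{LipL}), $\E\Lambda(T(\tilde g))\le\Lambda_N+C\delta^{3/2}\le1+2\delta$. The martingale representation used for (\ref{rhob}) now gives
\[
\rho_X(s)\le
\begin{cases}
(1-\delta)^2(1+2\delta)\,p/b\le p/b,& s\ge s_*,\\
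(1+2\delta)\,p/b\le p/b+p^2/2ab,& s<s_*,
\end{cases}
\]
where the second line uses $p\ge4a\delta$. So $\rho_X\le R$ by (\ref{Rb}). Since $\nabla U^*$ is $\kappa^{-1}$-Lipschitz,
\[
U(X)-g\cdot X+U^*(g)=U^*(g)-U^*(\tilde g)-\nabla U^*(\tilde g)\cdot(g-\tilde g)\le\frac{|g-\tilde g|^2}{2\kappa}.
\]
Lemma \ref{Lup} gives $\Delta_N\le2a\delta^3/\kappa+o(1)$.

For $\delta>\delta_0$ the bound $\Delta_N\le-\ERS/N\le a/2\kappa$ is enough. This completes the proof of Theorem \ref{T2}.

For the radial wells of \cite{FW} satisfying (A), the RS criterion does not need (L). There $\E\|D-d(1)I\|_{\HS}^2=o(N)$, so (\ref{rhob}) holds with $o(1)$ in place of the term containing $L$. Lemma \ref{Llow} then gives $\liminf\Delta_N>0$ under (\ref{FWcond}). If (\ref{FWcond}) fails, Lemma \ref{Lup} with $X=\min(1,\Lambda_N^{-1/2})\,T$ gives $\Delta_N\to0$.

\begin{thebibliography}{99}
\bibitem{MP} M. M\'ezard and G. Parisi, J. Phys. I France {\bf 1}, 809 (1991).
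\bibitem{FS} Y.V. Fyodorov and H.-J. Sommers, Nucl. Phys. B {\bf 764}, 128 (2007).
\bibitem{F04} Y.V. Fyodorov, Phys. Rev. Lett. {\bf 92}, 240601 (2004).
\bibitem{FW} Y.V. Fyodorov and I. Williams, J. Stat. Phys. {\bf 129}, 1081 (2007); arXiv:cond-mat/0702601.
\bibitem{BD} A.J. Bray and D.S. Dean, Phys. Rev. Lett. {\bf 98}, 150201 (2007).
\bibitem{BBM} G. Ben Arous, P. Bourgade and B. McKenna, \emph{Landscape complexity beyond invariance and the elastic manifold}, arXiv:2105.05051.
\bibitem{FLD} Y.V. Fyodorov and P. Le Doussal, Phys. Rev. E {\bf 101}, 020101 (2020).
\bibitem{XZ} H. Xu and Q. Zeng, \emph{Hessian spectrum at the global minimum and topology trivialization of locally isotropic Gaussian random fields}, arXiv:2210.15254.
\bibitem{Kl} A. Klimovsky, \emph{High-dimensional Gaussian fields with isotropic increments seen through spin glasses}, arXiv:1108.5300.
\bibitem{BK} G. Ben Arous and P. Kivimae, \emph{The Larkin mass and replica symmetry breaking in the elastic manifold}, arXiv:2410.22601.
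\bibitem{GLRSZ} I. Gershenzon, B. Lacroix-A-Chez-Toine, O. Raz, E. Subag and O. Zeitouni, \emph{On-site potential creates complexity in systems with disordered coupling}, arXiv:2206.10554.
\bibitem{CLS} W.-K. Chen, T.-L. Lu and A. Sen, \emph{Complexity of the $p$-spin Hamiltonian with a non-rotationally invariant potential}, arXiv:2602.11036.
\bibitem{AT} R.J. Adler and J.E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007).
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009).
\bibitem{LLR} B. Lacroix-A-Chez-Toine, P. Le Doussal and V. Ros, \emph{Typical number and stability of equilibria in large non-reciprocal complex systems}, arXiv:2611.08324.
\bibitem{Pa} L.A. Pastur, Theor. Math. Phys. {\bf 10}, 67 (1972).
\bibitem{Bi} P. Biane, Indiana Univ. Math. J. {\bf 46}, 705 (1997).
\bibitem{Gu} F. Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).
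\bibitem{To} F.L. Toninelli, Europhys. Lett. {\bf 60}, 764 (2002).
\bibitem{AC} A. Auffinger and W.-K. Chen, Commun. Math. Phys. {\bf 335}, 1429 (2015).
\bibitem{Bo} E. Bolthausen, Commun. Math. Phys. {\bf 325}, 333 (2014).
\bibitem{Be} F. Benning, \emph{A distributional view of high dimensional optimization}, arXiv:2507.16315.
\bibitem{AMS} A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. {\bf 49}, 2922 (2021).
\end{thebibliography}

\end{document}
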